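\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbf W}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Critical systems of $p$-Laplace equations]{Decay, symmetry and classification for critical systems of $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of cooperative, irreducible, scale-invariant systems
\[
-\Delta_{p_i}u_i=f_i(u_1,\dots,u_k)\quad\text{in }\R^N,\qquad i=1,\dots,k,
\]
in the Lebesgue class preserved by the scaling. The number of equations and the exponents $1<p_i<N$ are arbitrary, and no variational structure is assumed. When the $f_i$ are sums of monomials, we determine the decay exponents and prove that every solution is radially symmetric. When they are monomials, the solution is unique up to the invariances of the system. When $p_i\equiv p$ and the $f_i$ are any nondecreasing functions homogeneous of degree $p^*-1$, every solution is a constant vector times an Aubin--Talenti function. These results cover the $(p,q)$-Lane--Emden system, the critical $(p,q)$-gradient system, and the exponents left untreated in the recent classification of Cheng, Dai and Liu. They also give uniqueness of extremals for the $L^p$ Sobolev inequalities of odd order. The proof extends to systems the decay map and the moving-plane scheme introduced by Le for Hartree equations. The fixed point of the decay map produces a strict margin at the critical tail, and uniqueness follows by sliding local decay exponents.
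\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system and the critical class}

Let $N\ge3$, $k\ge1$ and $1<p_i<N$. We consider
\begin{equation}\label{eq:main}
-\Delta_{p_i}u_i=f_i(u)\quad\text{in }\R^N,\qquad u=(u_1,\dots,u_k)>0 .
\end{equation}
Inequalities between vectors are understood in every component, and $z^a:=\prod_jz_j^{a_j}$. The functions $f_i:(0,\infty)^k\to(0,\infty)$ satisfy the following conditions.
\begin{enumerate}[label=(F\arabic*)]
\item Each $f_i$ is nondecreasing in each variable.
\item There is $\alpha\in(0,\infty)^k$ such that, with $\sigma_i:=(p_i-1)\alpha_i+p_i$,
\[
f_i(t^{\alpha_1}z_1,\dots,t^{\alpha_k}z_k)=t^{\sigma_i}f_i(z)\qquad(t>0).
\]
\item Write $i\to j$ if $f_i$ is strictly increasing in $z_j$. Any two distinct indices $i,j$ are joined by a chain $i\to\dots\to j$.
\end{enumerate}
We treat two types of systems.
\begin{itemize}
\item[(P)] $f_i(z)=\sum_{a\in\A_i}b_{i,a}z^a$, where $\A_i\subset[0,\infty)^k$ is finite and $b_{i,a}>0$.
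\item[(H)] $p_i\equiv p$ and $\alpha_i\equiv\frac{N-p}p$, so that each $f_i$ is homogeneous of degree $p^*-1$, where $p^*=\frac{Np}{N-p}$. Here we put $\A_i:=\{(p^*-1)e_1,\dots,(p^*-1)e_k\}$, with $e_j$ the coordinate vectors.
\end{itemize}
In both cases
\begin{equation}\label{eq:major}
f_i(z)\le C\sum_{a\in\A_i}z^a,\qquad \langle a,\alpha\rangle=\sigma_i\quad(a\in\A_i).
\end{equation}

By a solution we mean that each $u_i$ is $p_i$-superharmonic with Riesz measure $f_i(u)\,dx$. This includes weak solutions with $u_i\in W^{1,p_i}_{\rm loc}$. The dilations $u_i\mapsto\lambda^{\alpha_i}u_i(\lambda\,\cdot)$ preserve \eqref{eq:main} and the norms in
\begin{equation}\label{eq:class}
u_i\in L^{N/\alpha_i}(\R^N),\qquad i=1,\dots,k .
\end{equation}
We call \eqref{eq:class} the \emph{critical class}. For type (H) it is $L^{p^*}$, and it contains every solution of finite energy. Three basic examples are
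\begin{align}
-\Delta_pu&=v^a, & -\Delta_qv&=u^b, && a,b>0,\quad ab>(p-1)(q-1),\label{eq:LE}\\
-\Delta_pu&=u^{a-1}v^b, & -\Delta_qv&=u^av^{b-1}, && a,b\ge1,\quad \tfrac a{p^*}+\tfrac b{q^*}=1,\label{eq:grad}\\
-\Delta_pu&=u^av^b, & -\Delta_pv&=u^bv^a, && a\ge0,\ b>0,\quad a+b=p^*-1.\label{eq:CDL}
\end{align}

For Laplacians the theory is well developed. Chen, Li and Ou \cite{CLO} proved symmetry of integrable solutions of the critical Lane--Emden system, and Hulshof and van der Vorst \cite{HV} treated radial uniqueness. Guo, Hu, Peng and Yuan \cite{GHPY} have recently removed the integrability assumption for that system. System \eqref{eq:CDL} with $p=2$ was studied in \cite{LiMa,QS}, and Chen and Li \cite{CL09} classified the solutions of general critical homogeneous systems.

For the single equation $-\Delta_pu=u^{p^*-1}$, the finite-energy classification is due to Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{Vetois} and Sciunzi \cite{Sciunzi}. Zhang \cite{Zhang} has removed the energy assumption.

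Much less is known for quasilinear systems. Radial solutions of \eqref{eq:LE} and \eqref{eq:grad} are studied in \cite{CMM,CGGM,BVG}, and symmetry in bounded domains in \cite{DS05}. Villavert \cite{Villavert} obtained decay rates of integrable solutions when $p=q$. Chen and Li \cite{CL11} proved symmetry for integral systems built from Wolff potentials. That result does not apply to \eqref{eq:main}, whose solutions are only comparable to such potentials. The closest work is by Cheng, Dai and Liu \cite{CDL}, who classified the finite-energy solutions of \eqref{eq:CDL} under the restriction
\[
0\le a\le b .
\]
To our knowledge, symmetry and classification have remained open for \eqref{eq:LE} and \eqref{eq:grad} with general $p,q$, for \eqref{eq:CDL} with $a>b$ and $p\ne2$, and for general systems of type (H) with $p\neq2$.

\subsection{Why systems are different}

There is no Kelvin transform or Green representation for \eqref{eq:main}, and in general there is no energy functional. The usual moving-plane estimates for $\Delta_p$ are integral estimates with weight $|\nabla u|^{p-2}$, and the weights of different components need not be comparable. The strong comparison principle of Damascelli and Sciunzi \cite{DS06} requires $p>\frac{2N+2}{N+2}$. Radial symmetry does not settle the classification either, because $k-1$ free initial values remain after scaling.

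The main difficulty is at infinity. Some components decay at the $p_i$-harmonic rate
\[
\gamma_i:=\frac{N-p_i}{p_i-1},
\]
while others decay more slowly. For a slow component the potential $f_i(u)/u_i^{p_i-1}$ has the critical size $|x|^{-p_i}$, so the tail is not a small perturbation.

Le \cite{Le} met and overcame this difficulty for the quasilinear Hartree equation, extending \cite{DLL}. We take three ideas from that paper.
\begin{itemize}
\item Decay rates are governed by a map on exponents, for which the scaling exponent is a repelling fixed point.
\item The critical tail can be absorbed, because the slow balance leaves a strict margin.
\item At the limiting position of the plane, the coupling term gives strict separation almost everywhere, and this is enough to continue.
\end{itemize}
For \eqref{eq:main} the decay map is $T=(T_1,\dots,T_k)$, where
\begin{equation}\label{eq:T}
T_i(\nu):=\min\Big\{\gamma_i,\ \min_{a\in\A_i}\frac{\langle a,\nu\rangle-p_i}{p_i-1}\Big\}.
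\end{equation}

\subsection{Main results}

In all three theorems we assume (F1)--(F3).

\begin{theorem}[Decay and symmetry]\label{thm:sym}
Let \eqref{eq:main} be of type \textup{(P)} or \textup{(H)}, and let $u$ be a solution in the critical class. Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\alpha<\gamma$, and $u$ is bounded and of class $C^1$.
\item The map $T$ has exactly one fixed point $\mu>\alpha$, and $u_i(x)=|x|^{-\mu_i+o(1)}$ as $|x|\to\infty$.
\item All the components are radially symmetric and strictly decreasing about one point.
\end{enumerate}
\end{theorem}

Let
\[
U(x)=\Bigg(\frac{N^{1/p}\big(\frac{N-p}{p-1}\big)^{(p-1)/p}}{1+|x|^{p/(p-1)}}\Bigg)^{(N-p)/p}
\]
be the Aubin--Talenti solution of $-\Delta_pU=U^{p^*-1}$.

\begin{theorem}[Critical homogeneous systems]\label{thm:H}
Let \eqref{eq:main} be of type \textup{(H)}. Its solutions in $L^{p^*}(\R^N)^k$ are exactly the functions
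\[
u_i(x)=t_i\,\lambda^{(N-p)/p}\,U\big(\lambda(x-x_0)\big),
\]
where $\lambda>0$, $x_0\in\R^N$, and $t\in(0,\infty)^k$ satisfies $f_i(t)=t_i^{p-1}$ for every $i$.
\end{theorem}

\begin{theorem}[Monomial systems]\label{thm:M}
Let $f_i(z)=b_iz^{a_i}$ with $b_i>0$ and $a_i=(a_{i1},\dots,a_{ik})\ge0$, and put $\mathbb M:=(a_{ij}-(p_i-1)\delta_{ij})$. Any two solutions $u,\tilde u$ in the critical class are related by
\[
u_i(x)=t_i\,\lambda^{\alpha_i}\,\tilde u_i\big(\lambda(x-x_0)\big),\qquad(\log t_1,\dots,\log t_k)\in\ker\mathbb M .
\]
In particular, if $\det\mathbb M\ne0$, there is at most one such solution up to translations and dilations.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $1<p,q<N$. Up to translations and dilations:
\begin{enumerate}[label=\textup{(\roman*)}]
\item system \eqref{eq:LE} has at most one positive solution in the critical class, and it is radial;
\item system \eqref{eq:grad} has at most one positive solution in $L^{p^*}\times L^{q^*}$, and it is radial;
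\item the only positive solution of \eqref{eq:CDL} in $L^{p^*}\times L^{p^*}$ is $(U,U)$ if $a-b\ne p-1$, while for $a-b=p-1$ the solutions are $(tU,t^{-1}U)$, $t>0$.
\end{enumerate}
\end{corollary}

The next consequence concerns the sharp Sobolev inequality of odd order $\ell=2m+1$,
\begin{equation}\label{eq:sob}
\|\varphi\|_{L^q(\R^N)}\le S\,\|\nabla\Delta^m\varphi\|_{L^p(\R^N)},
\qquad 1<p<\frac N\ell,\quad q=\frac{Np}{N-\ell p},
\end{equation}
for $\varphi=(-\Delta)^{-m}w$ with $w\in D^{1,p}(\R^N)$. Extremals exist by the work of Lions \cite{Lions}. They are known explicitly when $m=0$ \cite{Aubin,Talenti} and when $p=2$ \cite{Lieb}.

\begin{corollary}\label{cor:sob}
For every $m\ge1$ and $1<p<N/\ell$, the extremal of \eqref{eq:sob} is unique up to translations, dilations and constant multiples.
\end{corollary}

Condition (F3) is needed, since decoupled equations admit bubbles with different centers. Condition \eqref{eq:class} cannot be dropped from Theorem \ref{thm:sym}. Indeed, if $p<N-1$, the Aubin--Talenti function of $\R^{N-1}$ is a nonradial solution in $\R^N$ of an equation of type (P). We do not decide whether \eqref{eq:class} can be dropped from Theorem \ref{thm:H}, nor for which exponents \eqref{eq:LE} has a solution in the critical class.

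\subsection{Proof strategy and organization}

Section \ref{sec:prelim} studies $T$ and extracts the margin from its fixed point. Sections \ref{sec:bdd}--\ref{sec:decay} establish boundedness, a power gain and the exact decay exponents, following the order of \cite{Le}. Section \ref{sec:mp} moves the plane. There we replace the Hardy inequality of \cite{Le} by a contraction estimate for the quotients of $u_i$ and its reflection, so that weights of different components never have to be compared. Section \ref{sec:class} proves uniqueness by applying the idea behind $T$ to the local exponents $-ru_i'/u_i$ and sliding in $\log r$.

The letters $c,C$ denote positive constants that may change between lines, and $g\simeq h$ means $ch\le g\le Ch$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The exponents}

Put $G_i(y):=\min_{a\in\A_i}\langle a,y\rangle/(p_i-1)$. This function is nondecreasing and positively homogeneous. By \eqref{eq:major}, for $\eps\ge0$,
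\begin{equation}\label{eq:G}
T_i(\alpha+y)-\alpha_i=\min\{\gamma_i-\alpha_i,\,G_i(y)\},
\qquad
G_i(y+\eps\alpha)=G_i(y)+\eps\Big(\alpha_i+\frac{p_i}{p_i-1}\Big).
\end{equation}

\begin{lemma}\label{lem:T}
Let $\nu,\nu'>\alpha$ satisfy $\nu\ge T(\nu)$ and $\nu'\le T(\nu')$. Then $\nu'\le\nu$.
\end{lemma}

\begin{proof}
Put $y=\nu-\alpha$ and $y'=\nu'-\alpha$, so that $0<y'\le\gamma-\alpha$ and $y'\le G(y')$. Suppose that $t_0:=\min_iy_i/y_i'<1$. Choose $\eps>0$ with $t_0(y'+\eps\alpha)<\gamma-\alpha$. Let $t:=\min_iy_i/(y_i'+\eps\alpha_i)\in(0,t_0)$ be attained at the index $i$. Then $y_i<\gamma_i-\alpha_i$, and \eqref{eq:G} gives
\[
y_i\ge G_i(y)\ge t\,G_i(y'+\eps\alpha)>t(y_i'+\eps\alpha_i)=y_i,
\]
a contradiction.
\end{proof}

Given a fixed point $\mu>\alpha$ of $T$, split the indices into
\[
I:=\{i:\langle a,\mu\rangle>N\text{ for all }a\in\A_i\},\qquad J:=\{1,\dots,k\}\setminus I .
\]
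For $j\in J$, call $a\in\A_j$ \emph{dominant} if it minimizes $\langle a,\mu\rangle$ over $\A_j$. From \eqref{eq:T},
\begin{equation}\label{eq:balance}
\mu_i=\gamma_i\quad(i\in I),\qquad
\langle a,\mu\rangle=(p_j-1)\mu_j+p_j\quad(j\in J,\ a\text{ dominant}).
\end{equation}

\begin{lemma}[The margin]\label{lem:margin}
The set $I$ is nonempty. Moreover there are $\omega\in(0,\infty)^k$ and $\kappa\in(\frac12,1)$ such that
\begin{equation}\label{eq:margin}
\langle a,\omega\rangle\le\kappa\,(p_j-1)\,\omega_j
\qquad\text{for all }j\in J\text{ and all dominant }a\in\A_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $t:=\min_i(\mu_i-\alpha_i)/\alpha_i>0$ be attained at $i$. If $i\in J$, then $t\alpha_i=G_i(\mu-\alpha)\ge tG_i(\alpha)>t\alpha_i$, which is absurd. Hence $i\in I$.

Next put $\omega:=\mu-(1+\eps)\alpha$ with $0<\eps<t$. For dominant $a\in\A_j$, \eqref{eq:major} and \eqref{eq:balance} give $\langle a,\omega\rangle=(p_j-1)\omega_j-\eps p_j$. This implies \eqref{eq:margin}.
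\end{proof}

\subsection{Imported tools}

Let $1<p<N$. For $h\ge0$ define the Wolff potentials
\[
\W_p^rh(x):=\int_0^r\Big(t^{p-N}\int_{B_t(x)}h\Big)^{1/(p-1)}\frac{dt}t,\qquad \W_p:=\W_p^\infty .
\]
Kilpel\"ainen and Mal\'y \cite[Theorem 1.6]{KM} proved that a nonnegative $p$-superharmonic function $w$ in $\R^N$ with $-\Delta_pw=h$ satisfies
\begin{equation}\label{eq:KM}
c\,\W_p^rh(x)\le w(x)\le C\inf_{B_r(x)}w+C\,\W_p^{2r}h(x).
\end{equation}

Let $0<s<\frac{N-p}{p-1}$ and $\sigma=(p-1)s+p$, so that $\sigma<N$. Let $\mathcal M$ be the maximal operator. Splitting the integral as in \cite{Hedberg} gives $\W_ph\le C(\mathcal Mh)^{s/\sigma}\|h\|_{N/\sigma}^{1/(p-1)-s/\sigma}$, and therefore
\begin{equation}\label{eq:HLS}
\|\W_ph\|_{L^{N/s}}\le C\|h\|_{L^{N/\sigma}}^{1/(p-1)} .
\end{equation}

We also use the following known facts.
\begin{enumerate}[label=(\alph*)]
\item Locally bounded $p$-superharmonic functions belong to $W^{1,p}_{\rm loc}$ \cite{HKM}. If $w$ and $\Delta_pw$ are bounded, then $w$ satisfies interior $C^{1,\theta}$ estimates \cite{DiBenedetto,Tolksdorf}. If $\Delta_pw$ is also locally Lipschitz, then $w\in C^2$ on $\{\nabla w\ne0\}$ by Schauder theory.
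\item If $w$ is a weak solution with $\Delta_pw\in L^\infty_{\rm loc}$, then $|\nabla w|^{p-2}\nabla w\in W^{1,2}_{\rm loc}$ \cite[Theorem 2.1]{CM}.
\item A $p$-harmonic function in $\R^N\setminus\{0\}$ that is comparable to $|x|^{-(N-p)/(p-1)}$ is a multiple of this function \cite{KV}; see also \cite[Theorem 2.1]{Sciunzi}.
\item Let $D$ be open and $w,\tilde w\in C^1(D)\cap C(\overline D)$. Suppose that $-\Delta_pw\le-\Delta_p\tilde w$ in $D$ and $w\le\tilde w$ on $\partial D$. If $D$ is unbounded, suppose also that $\limsup_{|x|\to\infty}(w-\tilde w)\le0$. Then $w\le\tilde w$ in $D$, as one sees by testing with $(w-\tilde w-t)^+$ for $t>0$.
\end{enumerate}
Finally, (F1) and (F2) imply
\begin{equation}\label{eq:loglip}
f_i(z')\le t^{\sigma_i}f_i(z)\quad\text{whenever }z_j'\le t^{\alpha_j}z_j\text{ for all }j .
\end{equation}
In particular each $f_i$ is locally Lipschitz in $(0,\infty)^k$.

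\section{Automatic boundedness}\label{sec:bdd}

From now on $u$ is a solution as in Theorem \ref{thm:sym}, and $h_i:=f_i(u)$.

\begin{theorem}\label{thm:bdd}
One has $\alpha<\gamma$. Each $u_i$ is bounded, belongs to $C^{1,\theta}_{\rm loc}$ for some $\theta>0$, and has bounded gradient.
\end{theorem}

By \eqref{eq:class}, $\inf u_i=0$. Letting $r\to\infty$ in \eqref{eq:KM} and using $h_i>0$, we get
\begin{equation}\label{eq:global}
u_i\simeq\W_{p_i}h_i,\qquad u_i\ge c(1+|x|)^{-\gamma_i}.
\end{equation}
The lower bound and \eqref{eq:class} force $\alpha_i<\gamma_i$, so \eqref{eq:HLS} is available with $s=\alpha_i$. Put
\[
M:=\max_ju_j^{1/\alpha_j}\in L^N(\R^N),\qquad
\Psi(E):=\|M\|_{L^N(E)},\qquad
\vartheta:=\min_i\frac{p_i}{(p_i-1)\alpha_i}.
\]
By \eqref{eq:loglip}, $h_i\le CM^{\sigma_i}$. Hence \eqref{eq:HLS} gives, whenever $\Psi(E)\le1$,
\begin{equation}\label{eq:super}
\big\|\W_{p_i}(h_i\chi_E)\big\|_{L^{N/\alpha_i}}^{1/\alpha_i}\le C\,\Psi(E)^{1+\vartheta}.
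\end{equation}

\begin{lemma}\label{lem:eps}
There is $\eps_0\in(0,1)$ such that $\Psi(B_r(x))\le\eps_0$ implies $M(x)\le Cr^{-1}\Psi(B_r(x))$.
\end{lemma}

\begin{proof}
All balls without a specified center are centered at $x$. Let $\rho\le r$, $s\le\frac18$ and $y\in B_{s\rho}$. By \eqref{eq:KM} with center $y$ and radius $\rho/4$,
\begin{equation}\label{eq:loc}
u_i(y)\le C\rho^{-\alpha_i}\Psi(B_\rho)^{\alpha_i}+C\,\W_{p_i}^{\rho/2}(h_i\chi_{B_\rho})(y).
\end{equation}
Taking norms over $B_{s\rho}$ and using \eqref{eq:super}, we obtain
\[
\Psi(B_{s\rho})\le C\big(s+\eps_0^\vartheta\big)\Psi(B_\rho).
\]
Fix $\beta\in(0,1)$ with $(1-\beta)\sigma_i<p_i$ for all $i$. Choose $s$, and then $\eps_0$, so that $C(s+\eps_0^\vartheta)\le s^\beta$. Iteration yields the Morrey decay $\Psi(B_t)\le C(t/r)^\beta\Psi(B_r)$ for $t\le r$. By H\"older's inequality,
\[
t^{p_i-N}\int_{B_t}h_i\le Ct^{p_i-\sigma_i}(t/r)^{\beta\sigma_i}\Psi(B_r)^{\sigma_i}.
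\]
The total power of $t$ is positive, so $\W_{p_i}^{r/2}h_i(x)\le Cr^{-\alpha_i}\Psi(B_r)^{\alpha_i}$. Now apply \eqref{eq:loc} with $y=x$ and $\rho=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Since $M\in L^N$, there is $r>0$ with $\Psi(B_r(x))\le\eps_0$ for every $x$. By Lemma \ref{lem:eps}, $u$ is bounded, and hence so is each $h_i$. The remaining assertions follow from (a).
\end{proof}

\section{Automatic power gain at infinity}

\begin{theorem}\label{thm:gain}
There is $\tau>0$ such that $u_i(x)\le C|x|^{-\alpha_i-\tau}$ for $|x|\ge1$ and all $i$.
\end{theorem}

\begin{proof}
Put $\psi(R):=\Psi(\R^N\setminus B_R)$, which tends to $0$ as $R\to\infty$. Put also $Q_i:=(\int_{B_R}h_i)^{1/(p_i-1)}$. By \eqref{eq:global}, $u_i\ge cQ_iR^{-\gamma_i}$ on $B_{2R}\setminus B_R$, so that $Q_i\le CR^{\gamma_i-\alpha_i}\psi(R)^{\alpha_i}$. For $|x|\ge2R$, \eqref{eq:global} also gives
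\[
u_i(x)\le CQ_i|x|^{-\gamma_i}+C\,\W_{p_i}(h_i\chi_{\R^N\setminus B_R})(x).
\]
Take norms over $\{|x|>LR\}$, where $L\ge2$. With $\beta:=\min_i(\gamma_i/\alpha_i-1)>0$, estimate \eqref{eq:super} yields
\[
\psi(LR)\le C\big(L^{-\beta}+\psi(R)^\vartheta\big)\psi(R)
\]
for large $R$. Fixing $L$ large, we get $\psi(LR)\le\frac12\psi(R)$ for all large $R$. Thus $\psi$ decays like a negative power of $R$. Lemma \ref{lem:eps} with $r=|x|/2$ completes the proof.
\end{proof}

\section{The decay bootstrap}\label{sec:decay}

\begin{theorem}\label{thm:decay}
The map $T$ has exactly one fixed point $\mu>\alpha$, and $u_i(x)=|x|^{-\mu_i+o(1)}$ as $|x|\to\infty$. For type \textup{(H)} one has $\mu=\gamma$ and $J=\emptyset$.
\end{theorem}

\begin{proof}
Splitting the Wolff integral at $t=|x|/2$ shows that, for $s>p$ and $s\ne N$,
\begin{equation}\label{eq:power}
\W_p\big[(1+|\cdot|)^{-s}\big](x)\simeq(1+|x|)^{-(\min\{s,N\}-p)/(p-1)} .
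\end{equation}
Let $\underline\nu_i$ and $\overline\nu_i$ be the lower and upper limits of $-\log u_i(x)/\log|x|$ as $|x|\to\infty$. By Theorem \ref{thm:gain} and \eqref{eq:global}, $\alpha<\underline\nu\le\overline\nu\le\gamma$. From \eqref{eq:major}, \eqref{eq:global} and \eqref{eq:power} we obtain $\underline\nu\ge T(\underline\nu)$.

For type (P), $h_i\ge cu^a$ for every $a\in\A_i$, so the same estimates give $\overline\nu\le T(\overline\nu)$. Lemma \ref{lem:T} then shows that $\underline\nu=\overline\nu$, and this vector is a fixed point of $T$.

For type (H), $(p^*-1)\gamma_i>N$, so $T(\gamma)=\gamma$. Lemma \ref{lem:T} gives $\underline\nu=\overline\nu=\gamma$, and $J=\emptyset$.

In both cases the uniqueness of the fixed point follows from Lemma \ref{lem:T}.
\end{proof}

We now fix $\omega$ and $\kappa$ as in Lemma \ref{lem:margin}. The next lemma uses the blow-down argument of Sciunzi \cite{Sciunzi}.

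\begin{lemma}[Harmonic components]\label{lem:harm}
Let $i\in I$. Then $h_i\in L^1(\R^N)$ and $u_i\simeq(1+|x|)^{-\gamma_i}$. Moreover there is $\beta\in(0,1)$ such that
\begin{equation}\label{eq:harm}
0<h_i\le C\,u_i^{\beta-1}|\nabla u_i|^{p_i}\qquad\text{for large }|x| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:major} and Theorem \ref{thm:decay}, $h_i\le C(1+|x|)^{-N-\tau}$ for some $\tau>0$. The first two claims follow from \eqref{eq:global} and \eqref{eq:power}.

The functions $v_R(y):=R^{\gamma_i}u_i(Ry)$ satisfy $-\Delta_{p_i}v_R=R^Nh_i(Ry)$, which tends to $0$ locally uniformly in $\R^N\setminus\{0\}$. By (a) and (c), every sequence $R\to\infty$ has a subsequence along which $v_R$ converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$ to a positive multiple of $|y|^{-\gamma_i}$. Hence $|\nabla u_i|\ge c|x|^{-\gamma_i-1}$ for large $|x|$. This gives $u_i^{-1}|\nabla u_i|^{p_i}\ge c|x|^{-N}$, and \eqref{eq:harm} holds whenever $\beta\gamma_i\le\tau$.
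\end{proof}

The components in $J$ may carry logarithmic factors. We do not need to compute them, because the margin shows directly that all solutions have comparable tails.

\begin{proposition}[Comparability]\label{prop:comp}
Let $\tilde u$ be another solution of \eqref{eq:main} in the critical class, possibly equal to $u$. Then
\[
u_i(x)\le C\,\tilde u_i(y)\qquad\text{whenever }|y|\le|x|,\quad i=1,\dots,k .
\]
\end{proposition}

\begin{proof}
By the minimum principle it suffices to consider $|x|=|y|$. Put
\[
\Omega(R):=\max_i\frac1{\omega_i}\sup_{|x|=|y|\le R}\log^+\frac{u_i(x)}{\tilde u_i(y)} .
\]
By Theorem \ref{thm:decay}, $\Omega(R)=o(\log R)$. By Lemma \ref{lem:harm}, the terms with $i\in I$ are bounded.

Let $j\in J$, so that the system is of type (P). Let $w:=\tilde u\circ O$, where $O$ is orthogonal. Fix $s\in(1,1/\kappa)$ and put $R':=R^s$. If $a\in\A_j$ is dominant, \eqref{eq:margin} gives $u^a\le e^{\kappa(p_j-1)\omega_j\Omega(R')}w^a$ in $B_{R'}$. If $a$ is not dominant, Theorem \ref{thm:decay} gives $u^a\le Cf_j(w)$ in $\R^N$, uniformly in $O$. Thus
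\[
f_j(u)\le L^{p_j-1}f_j(w)\quad\text{in }B_{R'},\qquad L:=Ce^{\kappa\omega_j\Omega(R')} .
\]
By (d), $u_j\le Lw_j+\max_{\partial B_{R'}}u_j$ in $B_{R'}$. For large $R$, Theorem \ref{thm:decay} shows that the last term is at most $\min_{\overline{B_R}}\tilde u_j$. Hence $u_j\le(L+1)w_j$ in $\overline{B_R}$, and so
\[
\Omega(R)\le C+\kappa\,\Omega(R^s)\qquad\text{for large }R .
\]
Iterating gives $\Omega(R)\le C/(1-\kappa)+\kappa^n\Omega(R^{s^n})$. The last term tends to $0$ as $n\to\infty$, because $\kappa s<1$.
\end{proof}

\section{Radial symmetry}\label{sec:mp}

For a unit vector $e$ and $\lambda\le0$ put
\[
\Sigma_\lambda:=\{\langle x,e\rangle<\lambda\},\qquad
x^\lambda:=x+2(\lambda-\langle x,e\rangle)e,\qquad
\bar u(x):=u(x^\lambda),\qquad \bar h_i:=f_i(\bar u).
\]
We measure the failure of the inequality $u\le\bar u$ by
\[
\delta:=\max_i\frac1{\omega_i}\sup_{\Sigma_\lambda}\log^+\frac{u_i}{\bar u_i}.
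\]
Since $|x^\lambda|\le|x|$ in $\Sigma_\lambda$, Proposition \ref{prop:comp} bounds $\delta$ independently of $e$ and $\lambda$. By \eqref{eq:loglip},
\begin{equation}\label{eq:crude}
h_i\le(1+C\delta)\bar h_i\qquad\text{in }\Sigma_\lambda .
\end{equation}

\subsection{An estimate on small sets}

The following lemma rests on a weighted Poincar\'e inequality of the kind introduced in \cite{DS04}. We include a short proof of the form we need.

\begin{lemma}\label{lem:small}
Let $B$ be a ball, and let $w\in C^{1,\theta}(\overline B)$ satisfy $-\Delta_pw\ge c_0>0$ and $|\nabla w|\le L$. There are $C,\beta>0$ with the following property. Let $\tilde w\in C^1(B)$ satisfy $|\nabla\tilde w|\le L$, and let $\phi\ge0$ be Lipschitz with compact support in $B$. Suppose that, on $E:=\{\phi>0\}$,
\[
\nabla\phi=\nabla w-\nabla\tilde w,\qquad -\Delta_pw+\Delta_p\tilde w\le b
\]
for a constant $b>0$. Then $\sup\phi\le Cb|E|^\beta$.
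\end{lemma}

\begin{proof}
Put $\mathcal E(\psi):=\int|\nabla w|^{p-2}|\nabla\psi|^2$ if $p>2$, and $\mathcal E(\psi):=\int|\nabla\psi|^2$ if $p\le2$. We claim that, for Lipschitz $\psi$ with compact support in $B$,
\begin{equation}\label{eq:FK}
\int\psi^2\le Cm^\beta\,\mathcal E(\psi),\qquad m:=|\{\psi\ne0\}| .
\end{equation}
For $p\le2$ this is the Faber--Krahn inequality, with $\beta=2/N$. Let $p>2$. Testing the inequality for $w$ with $\psi^2$ gives
\begin{equation}\label{eq:test}
c_0\int\psi^2\le2\,\mathcal E(\psi)^{1/2}\Big(\int|\nabla w|^p\psi^2\Big)^{1/2},
\end{equation}
and in particular $\int\psi^2\le C\mathcal E(\psi)$. Let $\eta\in(0,1]$. Since $\nabla w$ is H\"older continuous, there is a cut-off $0\le\zeta\le1$ with $\zeta=0$ where $|\nabla w|\le\eta$, $\zeta=1$ where $|\nabla w|\ge2\eta$, and $|\nabla\zeta|\le C\eta^{-1/\theta}$. With $K:=p+2/\theta$, the Faber--Krahn inequality for $\zeta\psi$ gives
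\[
\int|\nabla w|^p\psi^2\le(2\eta)^p\int\psi^2+L^p\int\zeta^2\psi^2
\le C\big(\eta^p+m^{2/N}\eta^{-K}\big)\mathcal E(\psi).
\]
Choose $\eta=(m/|B|)^{1/(NK)}$ and insert this in \eqref{eq:test} to obtain \eqref{eq:FK}.

Now let $\phi_t:=(\phi-t)^+$ and $y(t):=\int\phi_t$, so that $-y'(t)=|\{\phi>t\}|$ for almost every $t$. Test with $\phi_t$ and use
\[
\big\langle|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi',\xi-\xi'\big\rangle\ge c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\]
This gives $\mathcal E(\phi_t)\le Cb\,y(t)$. By \eqref{eq:FK} and the Cauchy--Schwarz inequality,
\[
y(t)\le Cb\,|\{\phi>t\}|^{1+\beta}.
\]
Integrating this differential inequality, we find
\[
\sup\phi\le Cb^{1/(1+\beta)}y(0)^{\beta/(1+\beta)}\le Cb|E|^\beta .\qedhere
\]
\end{proof}

\subsection{The critical tail}

\begin{proposition}\label{prop:contract}
There are $R_0,\eps_1>0$, independent of $e$ and $\lambda\le0$, with the following property. If
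\[
E_\lambda:=\{x\in\Sigma_\lambda\cap B_{R_0}:u_i(x)>\bar u_i(x)\text{ for some }i\}
\]
has measure at most $\eps_1$, then $u\le\bar u$ in $\Sigma_\lambda$.
\end{proposition}

\begin{proof}
Suppose that $\delta>0$. Fix $\kappa_1\in(\kappa,1)$ and put $\eps:=\frac14\min_i\omega_i$. We choose $\eta$, then $R_0$, then $\eps_1$, all independently of $e$, $\lambda$ and $\delta$.

\emph{Step 1: barriers.} Put $D_i:=\Sigma_\lambda\cap\{\bar u_i<\eta\}$. For small $\eta$, the point $x^\lambda$ is far from the origin whenever $x\in D_i$. We construct functions $V_i$ such that
\begin{equation}\label{eq:barrier}
-\Delta_{p_i}V_i\ge h_i,\qquad
(1+\eps\delta)\bar u_i\le V_i\le e^{\kappa_1\omega_i\delta}\bar u_i
\qquad\text{in }D_i .
\end{equation}

For $j\in J$ take $V_j:=e^{\kappa_1\omega_j\delta}\bar u_j$. By Theorem \ref{thm:decay}, the nondominant monomials make up at most a fraction $o_\eta(1)$ of $\bar h_j$ in $D_j$, where $o_\eta(1)\to0$ as $\eta\to0$. Since $u_l\le e^{\omega_l\delta}\bar u_l$ for all $l$, the margin \eqref{eq:margin} gives, for small $\eta$,
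\[
h_j\le\big(e^{\kappa(p_j-1)\omega_j\delta}+C\delta\,o_\eta(1)\big)\bar h_j
\le e^{\kappa_1(p_j-1)\omega_j\delta}\bar h_j=-\Delta_{p_j}V_j .
\]

For $i\in I$ take $V_i:=\Phi(\bar u_i)$, where $\beta$ is as in \eqref{eq:harm} and
\[
\Phi(z):=(1+2\eps\delta)z-\eps\delta\,\frac{z^{1+\beta}}{(1+\beta)\eta^\beta},\qquad0\le z\le\eta .
\]
Then $1+\eps\delta\le\Phi'\le1+2\eps\delta$, which gives the two-sided bound in \eqref{eq:barrier}. Moreover $-\Phi''(z)=\eps\delta\beta\eta^{-\beta}z^{\beta-1}$. By \eqref{eq:harm} at $x^\lambda$,
\[
-\Delta_{p_i}V_i=(\Phi')^{p_i-1}\bar h_i+(p_i-1)(\Phi')^{p_i-2}|\Phi''|\,|\nabla\bar u_i|^{p_i}
\ge(1+c\delta\eta^{-\beta})\bar h_i .
\]
For small $\eta$ this is at least $h_i$, by \eqref{eq:crude}. We now fix $\eta$.

\emph{Step 2: the bounded region.} In $\Sigma_\lambda$ we have $u_i-\bar u_i\le\omega_i\delta u_i$. Choose $R_0$ so that $\omega_iu_i\le\eps\eta/2$ outside $B_{R_0/2}$ for all $i$. Then
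\[
\phi:=\big(u_i-\bar u_i-\tfrac12\eps\eta\delta\big)^+\chi_{\Sigma_\lambda}
\]
is Lipschitz, has compact support in $B_{R_0}$, and vanishes outside $E_\lambda$. By \eqref{eq:crude}, $h_i-\bar h_i\le C\delta$ in $\Sigma_\lambda$. Apply Lemma \ref{lem:small} with $w=u_i$, $\tilde w=\bar u_i$ and $B=B_{R_0}$. If $\eps_1$ is small, it gives $\sup\phi\le\frac12\eps\eta\delta$. Hence $u_i\le\bar u_i+\eps\eta\delta$ in $\Sigma_\lambda$, and so
\begin{equation}\label{eq:core}
u_i\le(1+\eps\delta)\bar u_i\qquad\text{on }\overline{\Sigma_\lambda}\cap\{\bar u_i\ge\eta\}.
\end{equation}

\emph{Step 3: contraction.} At a point of $\partial D_i$, either $\bar u_i=\eta$ or $u_i=\bar u_i$. Thus $u_i\le V_i$ on $\partial D_i$, by \eqref{eq:barrier} and \eqref{eq:core}. Since $u_i\to0$ at infinity, (d) gives $u_i\le V_i$ in $D_i$. Together with \eqref{eq:core}, this shows that $u_i\le e^{\kappa_1\omega_i\delta}\bar u_i$ in $\Sigma_\lambda$ for all $i$. Therefore $\delta\le\kappa_1\delta$, a contradiction.
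\end{proof}

\subsection{Strict separation}

As in \cite{Le}, the coupling transmits strictness almost everywhere. This means that only one component has to be examined, and we take a harmonic one. For that component we use the connectedness argument of \cite{DS04}.

\begin{lemma}\label{lem:sep}
Suppose that $u\le\bar u$ in $\Sigma_\lambda$. Then either $u\equiv\bar u$, or $u<\bar u$ almost everywhere in $\Sigma_\lambda$.
\end{lemma}

\begin{proof}
Put $F_i:=|\nabla u_i|^{p_i-2}\nabla u_i$, and define $\bar F_i$ in the same way from $\bar u_i$. By (b), these continuous fields belong to $W^{1,2}_{\rm loc}$, and $\operatorname{div}F_i=-h_i<0$ almost everywhere. The derivatives of a Sobolev function vanish almost everywhere on its zero set. Hence $\{\nabla u_i=0\}$ is a null set.

Let $K_i:=\{x\in\Sigma_\lambda:u_i=\bar u_i\}$. On $K_i$ the gradients agree, so $F_i=\bar F_i$ there. Consequently $f_i(u)=f_i(\bar u)$ almost everywhere on $K_i$. If $i\to j$, it follows that $K_i\subset K_j$ up to a null set. By (F3), all the sets $K_i$ coincide up to null sets.

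Fix $i\in I$ and put $D:=\{\nabla u_i\ne0\}$. By \eqref{eq:harm}, $D$ contains the exterior of a ball. Suppose that $D$ had a bounded component $D'$. Then $F_i$ would vanish on $\partial D'$, so $F_i\in W^{1,2}_0(D')$ and $\int_{D'}h_i=0$, which is impossible. Hence $D$ is connected.

Let $S$ be the open set of points of $D$ near which $u_i\equiv\bar u_i$. We claim that a point $x\in D$ at which $u_i=\bar u_i$ and $\nabla u_i=\nabla\bar u_i$ belongs to $S$. Near $x$ both functions are of class $C^2$ and have nonzero gradients. Their difference is odd with respect to $\partial\Sigma_\lambda$. On each side, its absolute value is a supersolution of a linear uniformly elliptic equation with bounded coefficients. The claim follows from the strong maximum principle if $x\notin\partial\Sigma_\lambda$, and from Hopf's lemma if $x\in\partial\Sigma_\lambda$.

By the claim, $S$ is closed in $D$ and contains $K_i\cap D$. If $S=\emptyset$, all the sets $K_j$ are null. If $S=D$, they all have full measure in $\Sigma_\lambda$, and $u\equiv\bar u$ by continuity.
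\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Parts (i) and (ii) follow from Theorems \ref{thm:bdd} and \ref{thm:decay}. We prove (iii).

For $\lambda\le-R_0$ the set $E_\lambda$ is empty, so $u\le\bar u$ in $\Sigma_\lambda$ by Proposition \ref{prop:contract}. Let $\lambda_0\le0$ be the largest number such that this inequality holds for all $\lambda\le\lambda_0$. Suppose that $\lambda_0<0$ and that $u$ is not symmetric with respect to $\partial\Sigma_{\lambda_0}$. By Lemma \ref{lem:sep} and dominated convergence, $|E_\lambda|\to0$ as $\lambda\downarrow\lambda_0$. Proposition \ref{prop:contract} then contradicts the maximality of $\lambda_0$.

If $\lambda_0=0$ for both $e$ and $-e$, then $u$ is symmetric with respect to $e^\perp$. In every case, therefore, $u$ has a hyperplane of symmetry orthogonal to $e$. All these hyperplanes contain the barycenter $x_0$ of the compactly supported function $(u_1-\frac12\max u_1)^+$. Hence $u$ is radial about $x_0$. Finally,
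\[
r^{N-1}|u_i'|^{p_i-2}u_i'=-\int_0^rt^{N-1}h_i\,dt<0\qquad(r>0),
\]
which gives the strict monotonicity.
\end{proof}

\section{Classification}\label{sec:class}

We may now assume that all solutions are radial about the origin. The argument below combines the sliding method of Berestycki and Nirenberg \cite{BN} with the preservation of monotone quotients by totally positive kernels \cite{Karlin}.

\subsection{Local decay exponents}

Fix $1<p<N$, and write $\gamma=\frac{N-p}{p-1}$ in this subsection. For a positive continuous function $h$ on $[0,\infty)$ put
\[
m(r):=\int_0^rt^{N-1}h\,dt,\qquad
\G_p[h](r):=\int_r^\infty\big(\rho^{1-N}m(\rho)\big)^{1/(p-1)}d\rho .
\]
The operator $\G_p$ is order preserving and homogeneous of degree $1/(p-1)$, and $u_i=\G_{p_i}[h_i]$. When $w=\G_p[h]$ is finite, we use the variables of \cite{BVG},
\[
X:=-\frac{rw'}w,\qquad Z:=\frac{rm'}m .
\]
For $h\in C^1$ they satisfy
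\begin{equation}\label{eq:XZ}
\frac{rX'}X=X-\gamma+\frac Z{p-1},\qquad \frac{rZ'}Z=N+\frac{rh'}h-Z .
\end{equation}
The following facts are read off from the definition of $\G_p$.
\begin{itemize}
\item One has $0<X<\gamma$, and $X\simeq r^{p/(p-1)}$ near $r=0$.
\item If $m$ is bounded, then $X\to\gamma$ as $r\to\infty$.
\item If $h$ is nonincreasing, then $Z\le N$.
\end{itemize}
Moreover, $Z\le b$ on $[r,\infty)$ implies $m(\rho)\le m(r)(\rho/r)^b$ there, and hence
\begin{equation}\label{eq:Xlow}
X(r)\ge\gamma-\frac b{p-1}.
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $w=\G_p[h]$ and $\tilde w=\G_p[\tilde h]$ be finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Z\ge\tilde Z$ on $(r_0,\infty)$, then $X\le\tilde X$ on $(r_0,\infty)$.
\item If $h/\tilde h$ is nondecreasing, so is $w/\tilde w$.
\item If $h/\tilde h$ is nondecreasing and not constant, and $\tilde m$ is bounded, then
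\[
\liminf_{r\to\infty}\frac Z{\tilde Z}>1,\qquad
\sup_{(0,r_1]}\frac X{\tilde X}<1\quad\text{for every }r_1>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $\varrho:=w'/\tilde w'=(m/\tilde m)^{1/(p-1)}$ is continuous and positive on $[0,\infty)$. Its derivative has the sign of $Z-\tilde Z$. If $\varrho$ is nondecreasing on $[r,\infty)$, then
\[
w(r)=\int_r^\infty\varrho\,|\tilde w'|\ge\varrho(r)\tilde w(r),
\]
with strict inequality unless $\varrho$ is constant on that interval. Since $X/\tilde X=\varrho\tilde w/w$, this proves (i).

Let $g:=h/\tilde h$ be nondecreasing. The quotient $m/\tilde m$ is an average of $g$ over $[0,r]$. Hence $Z/\tilde Z=g\tilde m/m\ge1$, and (ii) follows from (i).

If $g$ is not constant, choose $0<s_1<s_2$ and $\eps>0$ with $g(s_1)\le(1-\eps)g(s_2)$. For $r\ge s_2$,
\[
\frac{m(r)}{\tilde m(r)}\le g(r)\Big(1-\eps\,\frac{\tilde m(s_1)}{\tilde m(\infty)}\Big).
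\]
This gives the first assertion of (iii), and shows that $\varrho$ is strictly increasing for large $r$. Therefore the continuous function $\varrho\tilde w/w$ is less than $1$ on all of $[0,\infty)$, which gives the second.
\end{proof}

\subsection{Sliding}

We prove Theorems \ref{thm:H} and \ref{thm:M} together, using a reference profile $\tilde u$.
\begin{itemize}
\item For Theorem \ref{thm:H}, put $\tilde u_i:=U$, $\tilde h_i:=U^{p^*-1}$ and $g_i:=f_i$.
\item For Theorem \ref{thm:M}, let $\tilde u$ be the second solution, and put $\tilde h_i:=f_i(\tilde u)$ and $g_i(z):=z^{a_i}$.
\end{itemize}
For $\lambda>0$ set $\tilde u_i^\lambda(r):=\lambda^{\alpha_i}\tilde u_i(\lambda r)$ and $\tilde h_i^\lambda(r):=\lambda^{\sigma_i}\tilde h_i(\lambda r)$. Then $\tilde u_i^\lambda=\G_{p_i}[\tilde h_i^\lambda]$, and the associated local exponents are $\tilde X_i(\lambda r)$ and $\tilde Z_i(\lambda r)$. In both cases
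\begin{equation}\label{eq:quot}
h_i/\tilde h_i^\lambda=g_i(\phi),\qquad\text{where }\phi_j:=u_j/\tilde u_j^\lambda .
\end{equation}
The function $g_i$ is nondecreasing in each variable, and strictly increasing in $z_j$ if $i\to j$. By \eqref{eq:XZ}, the quantities $r\tilde X_i'/\tilde X_i$ and $r\tilde Z_i'/\tilde Z_i$ are bounded.

The margin \eqref{eq:margin} enters again in the next two lemmas.

\begin{lemma}\label{lem:Z}
Let $i\in I$. There is $\tau>0$ such that $\tilde Z_i(\lambda r)\le C\lambda^{-\tau}Z_i(r)$ for all $\lambda,r\ge1$.
\end{lemma}

\begin{proof}
We have $h_i\ge c\tilde h_i$. For type (H) this follows from $u_j\ge cU$, and for monomials from Proposition \ref{prop:comp}. Since $m_i$ is bounded, $Z_i\ge c\tilde Z_i$ on $[1,\infty)$. By \eqref{eq:XZ}, it remains to prove that $\liminf_{r\to\infty}(-r\tilde h_i'/\tilde h_i)>N$.

For type (H) the limit is $(p^*-1)\gamma_i>N$. For monomials, $-r\tilde h_i'/\tilde h_i=\langle a_i,\tilde X\rangle$ and $\langle a_i,\mu\rangle>N$. It therefore suffices to show that $\xi\ge\mu$, where $\xi_j:=\liminf_{r\to\infty}\tilde X_j$.

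For $j\in I$ we have $\xi_j=\gamma_j=\mu_j$. For $j\in J$, the second equation in \eqref{eq:XZ} gives $\limsup\tilde Z_j\le(N-\langle a_j,\xi\rangle)^+$, and then \eqref{eq:Xlow} gives $\xi_j\ge T_j(\xi)$. Suppose that $d:=\max_j(\mu_j-\xi_j)/\omega_j>0$. The maximum is attained at some $j\in J$, and $\xi_j<\gamma_j$ there. By \eqref{eq:balance} and \eqref{eq:margin},
\[
\mu_j-d\omega_j=\xi_j\ge\frac{\langle a_j,\mu-d\omega\rangle-p_j}{p_j-1}\ge\mu_j-\kappa d\omega_j ,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:IJ}
If $\phi_i$ is nondecreasing for every $i\in I$, then $\phi_j$ is nondecreasing for every $j$.
\end{lemma}

\begin{proof}
We may assume $J\ne\emptyset$, so that we are in the monomial case. Define $w^n$ by $w_i^n:=u_i$ for $i\in I$, and
\[
w_j^0:=\tilde u_j^\lambda,\qquad w_j^{n+1}:=\G_{p_j}[f_j(w^n)]\qquad(j\in J).
\]
Put $d_n:=\max_j\omega_j^{-1}\|\log(w_j^n/u_j)\|_\infty$. By Proposition \ref{prop:comp}, $d_0<\infty$. The monotonicity and homogeneity of $\G_{p_j}$, together with \eqref{eq:margin}, give $d_{n+1}\le\kappa d_n$. Hence $w^n\to u$. By Lemma \ref{lem:ratio}(ii) and induction, every quotient $w_j^n/\tilde u_j^\lambda$ is nondecreasing. Now let $n\to\infty$.
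\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:M}]
Let
\[
\Lambda:=\{\lambda>0:\ X_i(r)\le\tilde X_i(\lambda r)\text{ for all }r>0\text{ and all }i\in I\}.
\]

\emph{Step 1: the sliding starts.} Let $i\in I$. By Lemmas \ref{lem:Z} and \ref{lem:ratio}(i), the required inequality holds for $r>1$ when $\lambda$ is large. On $(0,1]$ we have $X_i\le\min\{Cr^{p_i/(p_i-1)},\gamma_i-\eps\}$ for some $\eps>0$. Choose $\rho_0$ with $\tilde X_i\ge\gamma_i-\eps$ on $[\rho_0,\infty)$. On $(0,\rho_0]$ we have $\tilde X_i(\rho)\ge c\rho^{p_i/(p_i-1)}$. So the inequality also holds on $(0,1]$ for large $\lambda$, and $\Lambda\neq\emptyset$.

The set $\Lambda$ is closed in $(0,\infty)$. It is bounded away from $0$, because $I\ne\emptyset$ and $\tilde X_i(\lambda)\to0$ as $\lambda\to0$. Let $\lambda_*:=\min\Lambda$.

\emph{Step 2: the limiting position.} Take $\lambda=\lambda_*$ in \eqref{eq:quot}. For $i\in I$ the quotient $\phi_i$ is nondecreasing, since $r\phi_i'/\phi_i=\tilde X_i(\lambda_*r)-X_i(r)$. By Lemma \ref{lem:IJ}, every $\phi_j$ is nondecreasing, and hence so is every $g_i(\phi)$.

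Suppose that none of the functions $g_i(\phi)$ is constant. By Lemma \ref{lem:ratio}(iii), there are $r_1,\eps>0$ such that, for all $i\in I$,
\[
Z_i(r)\ge(1+\eps)\tilde Z_i(\lambda_*r)\quad(r\ge r_1),\qquad
X_i(r)\le(1-\eps)\tilde X_i(\lambda_*r)\quad(r\le r_1).
\]
The logarithmic derivatives $r\tilde X_i'/\tilde X_i$ and $r\tilde Z_i'/\tilde Z_i$ are bounded. So both inequalities remain true, with $\eps=0$, when $\lambda_*$ is replaced by a slightly smaller $\lambda$. Lemma \ref{lem:ratio}(i) then gives $\lambda\in\Lambda$, a contradiction.

\emph{Step 3: conclusion.} Thus some $g_i(\phi)$ is constant. Then $\phi_i$ is constant, and so is $\phi_j$ whenever $i\to j$. Conversely, if $\phi_j$ is constant, the equations show that $g_j(\phi)=\phi_j^{p_j-1}$ is constant. By (F3), every $\phi_j$ equals a constant $t_j$, and
\[
g_i(t)=t_i^{p_i-1}\qquad(i=1,\dots,k).
\]
For type (H) this is the condition in Theorem \ref{thm:H}, and the converse assertion there is checked by substitution. For monomials it says that $(\log t_j)_j\in\ker\mathbb M$.
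\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For \eqref{eq:LE}, put $D:=ab-(p-1)(q-1)>0$. Then (F2) holds with
\[
\alpha=\frac1D\big(p(q-1)+qa,\ q(p-1)+pb\big),
\]
and $\det\mathbb M=-D\ne0$. For \eqref{eq:grad}, (F2) holds with $\alpha=(N/p^*,N/q^*)$, and $\det\mathbb M=pq(1-a/p-b/q)<0$. Theorems \ref{thm:sym} and \ref{thm:M} give (i) and (ii).

For \eqref{eq:CDL} we apply Theorem \ref{thm:H}. The conditions on $t$ are equivalent to $(t_1t_2)^{p^*-p}=1$ and $(t_1/t_2)^{a-b-p+1}=1$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sob}]
Let $\varphi=(-\Delta)^{-m}w$ be an extremal. Replacing $w$ by $|w|$ preserves $\|\nabla w\|_p$, and it strictly increases $\|\varphi\|_q$ unless $w$ has one sign. We may therefore assume $w\ge0$. Since $q\ne p$, a constant multiple of $w$ solves the Euler--Lagrange equation in the form
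\[
-\Delta_pw=(-\Delta)^{-m}\varphi^{q-1}.
\]
Define
\[
u_i:=(-\Delta)^{-(m+1-i)}w\quad(1\le i\le m+1),\qquad
u_i:=(-\Delta)^{-(\ell+1-i)}\varphi^{q-1}\quad(m+2\le i\le\ell).
\]
These functions are positive, $u_1=\varphi$, and they solve the cyclic monomial system
\[
-\Delta u_i=u_{i+1}\quad(i\ne m+1,\ell),\qquad
-\Delta_pu_{m+1}=u_{m+2},\qquad
-\Delta u_\ell=u_1^{q-1}.
\]
Condition (F2) holds with $\alpha_i=N/q+2(i-1)$ for $i\le m+1$, and $\alpha_i=N-N/q-2(\ell+1-i)$ for $i\ge m+2$. The Sobolev and Hardy--Littlewood--Sobolev inequalities give \eqref{eq:class}. Finally, $|\det\mathbb M|=q-p\ne0$, so Theorem \ref{thm:M} applies.
\end{proof}

\end{document}
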